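\documentclass[prd,onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\zh}{\hat{\bm z}}

\begin{document}

\title{Optimal Displacement-Noise-Free Neutron Interference on a Gravitational Wave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational wave shifts the fringes of a gravity-induced interference experiment, but so does any motion of the mirrors. Combinations of neutron fringes that cancel this motion are known, and their reported response falls as $\omega^3$ at low frequency. We show that four optical sites in a horizontal plane, used with two neutron flight times, cancel all displacements and respond as $\omega^2$, with uniform gravity included to all orders. We prove a matching upper bound, including its numerical coefficient, for horizontal networks, and we show that the usual Mach--Zehnder and Sagnac loops cannot do better than $\omega^3$. We also show that the proposed enhancement of the signal in a single elongated loop does not exist.
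\end{abstract}
\maketitle

\section{Introduction}

A matter wave records the potential along its path as a phase. Colella, Overhauser and Werner (COW) used this to observe the Earth's gravity with neutrons \cite{COW}. A beam of mass $m$ and speed $v$ is divided at $A$, follows the paths $ABD$ and $ACD$ around a rectangle, and is recombined at $D$. If $AC=l_1$, $AB=l_2$, and the rectangle is tilted by an angle $\delta$ about the horizontal side $AC$, the fringes move by
\begin{equation}\label{cow}
\Delta\phi_0=\frac{m g\,l_1l_2\sin\delta}{\hbar v}.
\end{equation}

Ganjali and Sedaghatmanesh \cite{GS} placed this loop in a gravitational wave (GW) at normal incidence. For a cross polarized wave of amplitude $b$ they found a relative correction $b\,l_1/l_2$ at low frequency, and suggested that an elongated loop might reveal the wave. The general first-order phase of a matter wave in a GW is well known \cite{LT,Stod,Roura}, and it continues to be applied to new devices \cite{recent}. The difficulty for a single loop is that any signal it gives can also be produced by moving one mirror.

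Kawamura and Chen \cite{KC} showed that several interferometers sharing the same mirrors can be combined so that all displacements cancel. For light, Chen et al.\ \cite{Chen} obtained a low-frequency response proportional to $\omega^2$ with a three-dimensional arrangement, and stated that planar ones are limited to $\omega^3$. An $\omega^2$ response has also been obtained with optical cavities on a rigid platform \cite{TV} and in laser-linked atom gradiometers \cite{Dim}. Quantum limits for a given displacement-free optical network are derived in \cite{Gefen}.

The work closest to ours is that of Nishizawa et al.\ \cite{Nish}, who carried the idea over to neutrons falling in the Earth's field, and of Iwaguchi et al.\ \cite{Iwa}, who introduced the use of several speeds. Both find a response proportional to $\omega^3$. Later developments include a four-speed version \cite{four}, a Sagnac version \cite{Sagnac} and a proof-of-principle experiment \cite{PoP}.

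Our aim is to find the best low-frequency response that a horizontal neutron network can have, and a network that has it. The calculations are in section \textbf{II}. Subsection \textbf{A} settles the proposal of \cite{GS}. Subsection \textbf{B} constructs a displacement-free signal of order $\omega^2$, subsection \textbf{C} proves that it is optimal, and subsection \textbf{D} obtains the same power of $\omega$ with small deflection angles. Section \textbf{III} collects the results and their limitations.

\section{The phase difference due to the wave and to the mirrors}

We consider the wave
\begin{equation}
ds^2=c^2dt^2-(\delta_{ij}+h_{ij})\,dX^idX^j,
\end{equation}
with any direction and polarization, and write $h(\bm a,\bm b)=h_{ij}a^ib^j$. The neutrons are nonrelativistic and the apparatus is much smaller than the wavelength of the GW. We work in the eikonal approximation and to first order in $h$ and in the mirror displacements. First-order quantities are proportional to $e^{-i\omega t}$ with $\omega>0$, and other waveforms follow by superposition. The axis $\zh$ points upward and gravity is uniform. In a nonrotating local frame the equation of motion is \cite{Roura}
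\begin{equation}\label{eom}
\ddot{\bm x}=-g\zh+\tfrac12\ddot h\,\bm x .
\end{equation}

The mirrors and beam splitters are located at \emph{sites} $\bm x_a$. A site may carry several elastically reflecting facets, and these share one arbitrary displacement $\bm d_a(t)$. This displacement includes seismic motion and the response of the supports to the wave. We call a free flight from a site $a$ to a site $b$ a \emph{hop}. If it lasts a time $T$ centered on $t_m$, its unperturbed velocity is
\begin{equation}\label{hop}
\bm v(t)=\frac{\bm\ell}{T}-g\,(t-t_m)\,\zh,\qquad \bm\ell=\bm x_b-\bm x_a .
\end{equation}

Let $S_1$ be the first-order part of the eikonal. The Hamilton--Jacobi equation for (\ref{eom}) gives $dS_1/dt=m\ddot h(\bm x,\bm x)/4$ along the unperturbed ray. On a displaced facet the incoming and outgoing phases agree up to a constant, so $S_1+m\bm v\cdot\bm d$ is continuous at every site. Each hop therefore adds the phase
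\begin{equation}\label{local}
\psi_{ab}=\frac m\hbar\left\{\frac14\int\ddot h(\bm x,\bm x)\,dt+\big[\bm v\cdot\bm d\big]_a^b\right\}.
\end{equation}
An interferometer is \emph{closed} if its two unperturbed arms start at the same event and end at the same event. Its phase difference $\Delta\phi$ is the sum of (\ref{local}) over one arm minus the sum over the other, and the phase of the source drops out.

A second form is also useful. Define $\bm\eta(t)$ by $\ddot{\bm\eta}=-\frac g2h\zh$, and put
\begin{equation}
\bm u=\bm d-\tfrac12h\bm x-\bm\eta,\qquad
G(\bm x,t)=\tfrac14\dot h(\bm x,\bm x)+\dot{\bm\eta}\cdot\bm x-g\int^t\eta_z\,dt' .
\end{equation}
Differentiation along a hop, with $\dot{\bm v}=-g\zh$, gives
\[
\tfrac14\ddot h(\bm x,\bm x)=\tfrac12h(\bm v,\bm v)+\frac{d}{dt}\Big\{G-\bm v\cdot\big(\tfrac12h\bm x+\bm\eta\big)\Big\}.
\]
The function $G$ depends only on the event, so it cancels in a closed interferometer. There we may replace (\ref{local}) by
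\begin{equation}\label{TT}
\psi_{ab}=\frac m\hbar\left\{\frac12\int h(\bm v,\bm v)\,dt+\big[\bm v\cdot\bm u\big]_a^b\right\}.
\end{equation}
These two forms are standard \cite{LT,Stod,Roura,Nish}. Neither involves an expansion in $g$. We will write $\theta=\omega T$, $\sinc\theta=\sin\theta/\theta$, and
\begin{equation}
E_0(\theta)=\int_0^1e^{i\theta s}ds=\sinc\theta+i\,\frac{1-\cos\theta}{\theta},\qquad
E_1(\theta)=\int_0^1\big(s-\tfrac12\big)e^{i\theta s}ds .
\end{equation}

\subsection{Cross polarized phase difference in a single loop}

The model of \cite{GS} has the Lagrangian $\frac m2(\delta_{ij}+h_{ij})v^iv^j-mgz$, with the corners of the rectangle at fixed coordinates and a monochromatic source at $A$. In this model the eikonal argument gives the first term of (\ref{TT}) directly, whether or not the two arms take the same time.

Let $\bm e_1$ and $\bm e_2$ point along $AC$ and $AB$. For the cross polarization, $h(\bm v,\bm v)=2h_{12}v_1v_2$ with $|h_{12}|=b$. On $AB$ and $CD$ we have $v_1=0$, so these sides contribute nothing. On $AC$ and $BD$, equation (\ref{hop}) gives $v_1=l_1/T$ and $v_2=-g(t-t_m)\sin\delta$. For arrival at $D$ at $t=0$ we find
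\begin{equation}\label{cross}
\Delta\phi_\times=\frac{mgl_1\sin\delta}{\hbar}\,h_{12}\Big[T_{BD}E_1(\omega T_{BD})-e^{i\omega T_{CD}}\,T_{AC}E_1(\omega T_{AC})\Big].
\end{equation}
Integration by parts gives $i\theta E_1=\frac12(1+e^{i\theta})-E_0$. Hence $|\theta E_1|\le2$ and $|d(\theta E_1)/d\theta|\le1$. Together with $|1-e^{i\omega T_{CD}}|\le\omega T_{CD}$, this yields
\begin{equation}\label{crossbound}
|\Delta\phi_\times|\le\frac{mgl_1|\sin\delta|}{\hbar}\,b\,\big(2T_{CD}+|T_{BD}-T_{AC}|\big).
\end{equation}
Two comments follow.
\begin{itemize}
\item In the COW regime $g(l_1+l_2)\ll v^2$, we have $T_{CD}\simeq l_2/v$ and $|T_{BD}-T_{AC}|\simeq T_{CD}\,gl_1|\sin\delta|/v^2$. The right side of (\ref{crossbound}) is then $2b|\Delta\phi_0|$ to leading order, at every frequency and for every aspect ratio.
\item As $\omega\to0$, the phase (\ref{cross}) vanishes, since $E_1(0)=0$. The term $b\,l_1/l_2$ of \cite{GS} comes from the wave-induced drift of the side $BD$, with the corresponding drift of $AC$ left out.
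\end{itemize}
Stretching the loop therefore gives no enhancement, and we turn to networks of loops.

\subsection{Displacement-free phase difference on four sites}

We call $Z=\sum_jc_j(\omega)\Delta\phi_j$ \emph{displacement-free} if it is independent of all three components of every $\bm d_a$. Suppose that interferometer $j$ receives a flux $F_j$ and has shot noise of spectral density $1/F_j$. By the Cauchy--Schwarz inequality,
\[
\sum_j\frac{|c_j|^2}{F_j}\ge\frac{\big(\sum_j|c_j|\big)^2}{F},\qquad F=\sum_jF_j,
\]
with equality for $F_j\propto|c_j|$. We therefore define the response as
\begin{equation}\label{R}
R(\omega)=\frac{|Z|}{\sum_j|c_j|},
\end{equation}
so that $R\sqrt F$ is the best ratio of signal to shot noise amplitude. Dividing the flux equally instead costs only a bounded factor.

Place four sites in the plane $z=0$ at
\[
A=(-L,0),\qquad D=(L,0),\qquad B=(0,w),\qquad C=(0,-w).
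\]
The side of this rhombus is $\ell=\sqrt{L^2+w^2}$. Any flight time $T$ along a side can be realized, with a speed at the sites given by $v^2=\ell^2/T^2+g^2T^2/4$. The beam splitters at $A$ and $D$ lie in the vertical plane $y=0$. A facet at $B$ or $C$ sends a beam either on to the opposite splitter or back to the one it came from.

For each $T$ this gives four closed interferometers. Let $\Delta\phi_{PQ}$ be the phase of the path $PBQ$ minus that of $PCQ$. Then $\Delta\phi_{AD}$ and $\Delta\phi_{DA}$ are COW loops, while $\Delta\phi_{AA}$ and $\Delta\phi_{DD}$ are Michelson interferometers. We delay the records so that all reflections at $B$ and $C$ occur at $t=0$.

Consider the two hops from a point $P=(X,0)$ to $B$ and to $C$ during $-T<t<0$. Their velocities are $\big(-X/T,\ \pm w/T,\ -g(t+T/2)\big)$. The difference between their values of $\frac12h(\bm v,\bm v)$ is
\[
-\frac{2w}{T}\Big[\frac XT\,h_{xy}+g\Big(t+\frac T2\Big)h_{yz}\Big].
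\]
Let $V_P^+$ be the phase difference of these two hops, and $V_P^-$ that of the two hops from $B$ and $C$ to $P$ during $0<t<T$. The second pair is the time reverse of the first. Equation (\ref{TT}) gives
\begin{equation}\label{V}
V_P^\pm=K\Big[\sigma-\frac{X\xi}{2w}-\frac{gT^2\zeta}{4w}-u_P^y\,e^{\pm i\theta}-Xh_{xy}E_0(\pm\theta)+gT^2h_{yz}E_1(\pm\theta)\Big],
\end{equation}
where
\[
K=\frac{2mw}{\hbar T},\qquad \sigma=\tfrac12(u_B^y+u_C^y),\qquad \xi=u_B^x-u_C^x,\qquad \zeta=u_B^z-u_C^z .
\]
The measured phases are $\Delta\phi_{PQ}=V_P^++V_Q^-$. The term containing $\zeta$ is the gravity-induced phase of a loop tilted by the angle $\zeta/2w$.

Both terms containing $g$, as well as $\sigma$, are the same for $P=A$ and $P=D$. With $Y=u_A^y-u_D^y$ we therefore obtain
\begin{align}
M&\equiv\Delta\phi_{AA}-\Delta\phi_{DD}=2K\Big[\frac{L\xi}{w}-Y\cos\theta+2Lh_{xy}\sinc\theta\Big],\label{M}\\
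N&\equiv\Delta\phi_{AD}-\Delta\phi_{DA}=2iK\sin\theta\,\big[-Y+2Lh_{xy}\,\tau(\theta)\big],\label{N}
\end{align}
where $\tau(\theta)=\tan(\theta/2)/\theta$. The difference $N$ is the one used in \cite{Nish,Iwa}. Our additional ingredient is $M$.

Take two flight times $T_1>T_2$, and let $\epsilon=T_2/T_1=K_1/K_2$. The displacement $\xi$ cancels in $M_1-\epsilon M_2$, which leaves the noise $2K_1(\cos\theta_2-\cos\theta_1)Y$. This remainder is removed by $N_2$ in the combination
\begin{equation}\label{Zdef}
Z=M_1-\epsilon M_2-i\kappa N_2,\qquad \kappa=\epsilon\,\frac{\cos\theta_2-\cos\theta_1}{\sin\theta_2}.
\end{equation}
At zeros of $\sin\theta_2$ one multiplies through by that factor, which does not change $R$. Substituting (\ref{M}) and (\ref{N}), and using $\sinc\theta=(1+\cos\theta)\tau(\theta)$, we arrive at
\begin{equation}\label{Z}
\boxed{\;Z=\frac{8mwL}{\hbar T_1}\,h_{xy}\,(1+\cos\theta_1)\big[\tau(\theta_1)-\tau(\theta_2)\big].\;}
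\end{equation}
No displacement appears. The formula holds for every direction and polarization of the wave and to all orders in $g$.

To evaluate the response, take $0<\theta_1<\pi$. All Taylor coefficients of $\tau=\frac12+\theta^2/24+\cdots$ are nonnegative, so $\tau(\theta_1)-\tau(\theta_2)\ge(\theta_1^2-\theta_2^2)/24$. Since $\sinc\theta$ decreases on this interval,
\[
\cos\theta_2-\cos\theta_1=\int_{\theta_2}^{\theta_1}\theta\sinc\theta\,d\theta\le\tfrac12(\theta_1^2-\theta_2^2)\sinc\theta_2 ,
\]
and hence $0\le\kappa\le\theta_1(1-\epsilon^2)/2$. The sum of the weights in (\ref{Zdef}) is $2(1+\epsilon+\kappa)$. It follows that
\begin{equation}\label{lower}
R\ \ge\ \frac{m\,wL\,(T_1-T_2)}{3\hbar}\,\omega^2|h_{xy}|\;\frac{\cos^2(\omega T_1/2)}{1+\omega(T_1-T_2)/2},
\end{equation}
and the ratio of the two sides tends to $1$ as $\omega\to0$.

For comparison, the earlier designs use $N_1/(K_1\sin\theta_1)-N_2/(K_2\sin\theta_2)$. The two signals come from rhombi of half-widths $w_1$ and $w_2$ that share $A$ and $D$ \cite{Nish}, or from a single rhombus \cite{Iwa}. By (\ref{N}) this combination contains the same bracket as (\ref{Z}), but its weights are of order $1/\omega$. Its response at low frequency is
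\begin{equation}\label{old}
R_{\rm old}\simeq\frac{mL}{6\hbar}\,\frac{w_1w_2}{w_1+w_2}\,|T_1^2-T_2^2|\,\omega^3|h_{xy}| ,
\end{equation}
which reproduces Eq.~(24) of \cite{Nish} after normalization as in (\ref{R}). There are two regimes.
\begin{itemize}
\item $\omega T_1\ll1$: the ratio $R/R_{\rm old}$ grows as $1/\omega$. The reference design of \cite{Nish} has $L=w_1=3$ km, $w_2=3\sqrt3$ km, and flight times $\sqrt2$ s and $2$ s. With its inner four sites, the same two flight times and the same total flux,
\begin{equation}\label{gain}
\frac{R}{R_{\rm old}}\simeq\frac{0.15\ {\rm Hz}}{f},\qquad f=\frac{\omega}{2\pi}.
\end{equation}
The gain is about $7$ at $0.02$ Hz and about $14$ at $0.01$ Hz.
\item $\omega T_1\gtrsim1$: there is no parametric gain. The earlier combination remains available on the same four sites if $N_1$ is also recorded.
\end{itemize}

\subsection{Largest displacement-free phase difference}

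We now consider an arbitrary \emph{horizontal network}, by which we mean a finite set of closed interferometers whose sites all lie in the plane $z=0$. Suppose that
\begin{itemize}
\item each interferometer has at most $n$ hops, counting both arms;
\item each hop has length $|\bm\ell|\le\ell$ and flight time $T_2\le T\le T_1$;
\item all sites lie within a distance $\rho$ of the origin.
\end{itemize}
The numbers of sites, interferometers and speeds are otherwise unrestricted. Below, $O(\omega^3)$ denotes a term bounded by a constant times $\omega^3\max|h_{ij}|$ for $\omega T_1\le1$, where the constant depends only on $m/\hbar$, $g$, $n$, $\rho$ and $T_1$.

A displacement-free combination has the same value for every motion of the sites. Consequently, for \emph{any} chosen motion,
\begin{equation}\label{dual}
R\le\max_j|\Delta\phi_j| .
\end{equation}
This is the duality familiar from optimal experimental design \cite{Elf}. The task is to find a motion that hides as much of the wave as possible.

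Write $\bm x=\bm r+z\zh$, let $H$ be the horizontal block of $h$, and let $\bm q=(h_{xz},h_{yz})$. Then
\[
h(\bm x,\bm x)=H(\bm r,\bm r)+2z\,\bm q\cdot\bm r+h_{zz}z^2 .
\]
We displace the site at $\bm r$ by
\begin{equation}\label{mimic}
\bm d=\frac{\ddot H(\bm r,\bm r)}{4g}\,\zh+\frac{T_1T_2}{24}\,\ddot H\bm r-\frac{g}{2\omega^2}\,\bm q-\frac12(\bm q\cdot\bm r)\,\zh ,
\end{equation}
and evaluate (\ref{local}) separately for $H$, $\bm q$ and $h_{zz}$. On a hop, $z=\frac g2(t-t_a)(t_b-t)$, and the vertical velocities at $a$ and $b$ are $+gT/2$ and $-gT/2$.

\emph{The part containing $H$.} Let $\chi(t)=\ddot H(\bm r,\bm r)/4$ along the hop. The first term of (\ref{mimic}) contributes $-T(\chi_a+\chi_b)/2$ to $[\bm v\cdot\bm d]_a^b$. Thus the gravity-induced phase of the displaced sites subtracts the trapezoidal approximation to the tidal integral. The remainder is
\begin{equation}
\int\chi\,dt-\frac T2(\chi_a+\chi_b)=-\frac12\int(t-t_a)(t_b-t)\,\ddot\chi\,dt=\frac{\omega^2T}{24}H(\bm\ell,\bm\ell)+O(\omega^3),
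\end{equation}
where we used
\[
\ddot\chi=-\frac{\omega^2H(\bm\ell,\bm\ell)}{2T^2}+\frac{i\omega^3H(\bm\ell,\bm r)}{T}+\frac{\omega^4H(\bm r,\bm r)}{4}.
\]
The second term of (\ref{mimic}) contributes $-\omega^2T_1T_2H(\bm\ell,\bm\ell)/(24T)+O(\omega^3)$. Together they give
\begin{equation}\label{psiH}
\psi^{H}=\frac{m\omega^2}{24\hbar}\Big(T-\frac{T_1T_2}{T}\Big)H(\bm\ell,\bm\ell)+O(\omega^3).
\end{equation}
To this accuracy $H$ may be evaluated at one common time for all hops of an interferometer.

\emph{The part containing $\bm q$.} Let $\bm r_m$ be the horizontal midpoint of the hop, and evaluate $\bm q$ at $t_m$. Since $\int z\,dt=gT^3/12$, the tidal integral is $-gT\theta^2\,\bm q\cdot\bm r_m/24+O(\omega^3)$. The last two terms of (\ref{mimic}) give
\[
[\bm v\cdot\bm d]_a^b=ig\,\bm q\cdot\bm\ell\,\Big(\frac1{\omega^2T}-\frac T4\Big)\sin\frac\theta2+\frac{gT}{2}\,\bm q\cdot\bm r_m\cos\frac\theta2 .
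\]
The sum of the two is
\[
\frac{ig}{\omega}\,\bm q\cdot\bm\ell\,\Big(\frac12-\frac{7\theta^2}{48}\Big)+gT\,\bm q\cdot\bm r_m\Big(\frac12-\frac{5\theta^2}{48}\Big)+O(\omega^3).
\]
Comparing this with $[\bm q(t)\cdot\bm r]_a^b=\bm q\cdot\bm\ell\cos\frac\theta2-2i\,\bm q\cdot\bm r_m\sin\frac\theta2$, we find
\begin{equation}\label{psiq}
\psi^{q}=\frac{img}{2\hbar\omega}\Big(1-\frac{\theta^2}{6}\Big)\big[\bm q(t)\cdot\bm r\big]_a^b+O(\omega^3).
\end{equation}

\emph{The part containing $h_{zz}$.} Since $\int z^2dt=g^2T^5/120$,
\begin{equation}\label{psiz}
\psi^{zz}=-\frac{m\omega^2g^2T^5}{480\hbar}\,h_{zz}+O(\omega^3).
\end{equation}

Now assume at least one of the following conditions.
\begin{itemize}
\item[(a)] The wave travels vertically.
\item[(b)] The wave has any direction, and within each interferometer all hops have the same flight time. This time may differ from one interferometer to another.
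\end{itemize}
In case (a), $\bm q$ and $h_{zz}$ vanish and $H$ is traceless. In case (b), the terms (\ref{psiq}) telescope along each arm and cancel between the arms. Moreover the arms have equal numbers of hops, and energy conservation gives these hops equal lengths. Hence (\ref{psiz}) and the trace of $H$ cancel as well. In both cases
\begin{equation}\label{sum}
\Delta\phi=\frac{m\omega^2}{24\hbar}\sum_{\rm hops}\pm\Big(T-\frac{T_1T_2}{T}\Big)\hat H(\bm\ell,\bm\ell)+O(\omega^3),
\end{equation}
where the sign labels the arm and $\hat H$ is the traceless part of $H$.

Let $\gamma$ be the largest value of $|h_{xy}|$ over all orientations of the horizontal axes. For a vertical, linearly polarized wave, $\gamma$ is the strain amplitude. Choosing axes at $45^\circ$ to $\bm\ell$ shows that $|\hat H(\bm\ell,\bm\ell)|\le\gamma\ell^2$. The function $T-T_1T_2/T$ increases from $-(T_1-T_2)$ to $T_1-T_2$ on the allowed interval. Equations (\ref{dual}) and (\ref{sum}) therefore give, for every displacement-free combination,
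\begin{equation}\label{upper}
\boxed{\;R\ \le\ \frac{n\,m\,\ell^2\,(T_1-T_2)}{24\,\hbar}\,\gamma\,\omega^2+O(\omega^3).\;}
\end{equation}
This has three consequences.
\begin{itemize}
\item \emph{The bound is attained.} The network of subsection \textbf{B} satisfies (b) with $n=4$. Choose a square, so that $wL=\ell^2/2$, and orient it so that $|h_{xy}|=\gamma$. Then (\ref{lower}) and (\ref{upper}) have the same leading term, $m\ell^2(T_1-T_2)\gamma\omega^2/6\hbar$. Additional sites or speeds cannot improve it.

For $n=4k$, let each Michelson beam make $k$ round trips. Its phase is multiplied by $\sum_{j=0}^{k-1}e^{-2ij\theta}$, which tends to $k$. Dividing its weight in (\ref{Zdef}) by this factor leaves $Z$ unchanged and multiplies the limiting response by $k$. So (\ref{upper}) is attained in this case too.

\item \emph{The usual loops are limited to $\omega^3$.} Suppose that the two arms of every interferometer contain the same hops, up to order, translation and reversal. This holds for COW parallelograms and for Sagnac loops. The sum in (\ref{sum}) then vanishes, so $R=O(\omega^3)$ under (a) or (b), however many loops and speeds are combined. The exponent in (\ref{old}) is thus a property of this whole class of networks.

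For networks made only of Sagnac loops, whose arms are time reverses of each other, the sites need not even be coplanar. With $\bm d=0$, the terms of order $\omega^2$ in (\ref{local}) already cancel between the arms.

\item \emph{No geometry gives a lower power than $\omega^2$.} For any fixed network of closed interferometers, horizontal or not, setting $\bm d=0$ in (\ref{local}) and (\ref{dual}) gives $R=O(\omega^2)$. The corresponding statement for light appears in \cite{Chen}.
\end{itemize}

\subsection{Displacement-free phase difference with small deflections}

The Michelson beams of subsection \textbf{B} are reflected backward, which is difficult for neutrons. This can be avoided with six sites, the number used in \cite{Nish}. Add $A'=(-L',0)$ and $D'=(L',0)$ with $L'\ne L$, and use primes for the quantities of the rhombus $A'BD'C$. At a given speed $v$, let $T$ and $T'$ be the flight times on the lower parabolic arcs.

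The kite-shaped loops from $A$ to $D'$ and from $A'$ to $D$ are closed, by the symmetry $y\to-y$. Since $\Delta\phi_{PQ}=V_P^++V_Q^-$,
\begin{equation}
\Delta\phi_{AD'}+\Delta\phi_{D'A}-\Delta\phi_{A'D}-\Delta\phi_{DA'}=M-M' .
\end{equation}
The signals $M-M'$, $N$ and $N'$ thus require only forward deflections, and these are small when $w\ll L,L'$ and $v^2\gg g\max(\ell,\ell')$.

Take three speeds and fixed real weights $\alpha_j$ such that
\begin{equation}\label{alpha}
\sum_j\frac{\alpha_j}{T_j}=\sum_j\frac{\alpha_j}{T_j'}=0 .
\end{equation}
By (\ref{M}), the displacement $\xi$ cancels in $\sum_j\alpha_j(M_j-M_j')$, and the coefficients of $Y$ and $Y'$ are $O(\omega^2)$. By (\ref{N}), these can be removed exactly by adding $N_1$ and $N_1'$ with weights $O(\omega)$. This replaces $Y$ by $2Lh_{xy}\tau(\theta_1)=Lh_{xy}+O(\omega^2)$, and similarly for $Y'$. Using $2\sinc\theta-\cos\theta=1+\theta^2/6+O(\theta^4)$, we obtain the displacement-free signal
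\begin{equation}\label{kite}
Z'=\frac{2mw}{3\hbar}\,\omega^2h_{xy}\sum_j\alpha_j\big(LT_j-L'T_j'\big)+O(\omega^4),
\end{equation}
whose weights stay bounded as $\omega\to0$.

It remains to check that the sum in (\ref{kite}) can be nonzero. From $v^2=\ell^2/T^2+g^2T^2/4$ we have, as $v\to\infty$,
\[
\frac\ell T\sim v,\qquad LT-L'T'\sim\frac{L\ell-L'\ell'}{v},\qquad \frac\ell T-\frac{\ell'}{T'}\sim\frac{g^2(\ell'^2-\ell^2)}{8v^3}.
\]
These three orders are distinct, so $1/T$, $1/T'$ and $LT-L'T'$ are linearly independent functions of $v$. They are analytic for $v^2>g\max(\ell,\ell')$, and so they remain independent on every interval of that range. Every such interval therefore contains three speeds for which (\ref{alpha}) has a solution with a nonzero sum in (\ref{kite}). The $\omega^2$ response survives with arbitrarily small deflection angles, although we do not claim the optimal coefficient for this version.

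\section{Summary and conclusion}

We have studied neutron interference in a gravitational wave, with the Earth's uniform field included to all orders and with arbitrary motion of the optical sites. For the single loop of \cite{GS}, the bound (\ref{crossbound}) rules out the proposed enhancement by the aspect ratio.

The main results are (\ref{Z}) and (\ref{upper}). Two COW loops and two Michelson interferometers on the same four sites give a signal free of all displacements, with a response proportional to $\omega^2$ in place of the $\omega^3$ of \cite{Nish,Iwa}. A square layout attains the largest low-frequency coefficient possible for a horizontal network with given hop length, range of flight times and number of hops, under condition (a) or (b). The planar limit stated for light \cite{Chen} is evaded because neutrons can cross the same distance in different times. Indeed, the leading term of (\ref{upper}) vanishes when $T_1=T_2$.

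These results are exact statements about an idealized model. The facets at one site are assumed to move together, and their relative motion would not cancel, a drawback of composite mirrors noted in \cite{Chen}. The Earth's rotation and static gravity gradient are neglected. Tidal fields of nearby masses enter (\ref{local}) in the same way as the wave and are not removed. The sharp coefficient is not established for nonplanar networks, or for oblique waves with unequal hops. Finally, the gain (\ref{gain}) is relative to a kilometer-scale proposal whose beams and optics have yet to be built, and it does not make astrophysical waves visible in a table-top COW experiment.

\end{document}
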